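\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The form factor sets the cost of loading information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Because energy is conserved, moving quantum information into a degenerate quantum computer requires a coherent loader. We find the optimal cost for every finite spectrum and at every error. It depends only on the spectral form factor $K$. The least energy coherence is fixed by the ground state in the potential $-K$, and the least entropic coherence is the large deviation rate function of $K$. Both laws extend to arbitrary unitary gates, in any dimension, within a factor of two in the error. It follows that a gate costs $\frac r2\ln(1/\epsilon)+O(1)$ of entropic coherence, where $r$ counts its independent frequencies. We also show that macroscopic gates share one exact fidelity curve, and we apply the results to Hawking radiation.
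\end{abstract}

\maketitle

\section{Introduction and Summary}

Ilgin and Yang \cite{IY} asked what it takes to move a qubit with gap $E_{\rm qubit}$ into a computer whose states all have the same energy. They argued that the loading device needs a dense spectrum, a large energy uncertainty, and coherence over many microstates. From a flat superposition of levels they estimated $\Delta E_{\rm loader}\sim E_{\rm qubit}/\epsilon$ for an error $\epsilon$, and they concluded that loading Hawking radiation takes Planckian coherence.

Work on gates under conservation laws has since sharpened this estimate. The correct scaling is $\epsilon^{-1/2}$. Tajima, Shiraishi and Saito \cite{TSS} found the square root of the required quantum Fisher information up to an additive term of order $\|H\|$, which fixes the cost as the worst-case error goes to zero. Related bounds cover the mean energy \cite{CYR} and general channels \cite{TTK}. Castellano {\it et al.} \cite{UD} found the optimal small-error states for qubits and equally spaced levels. In \cite{EC} they bounded the entropic coherence from below by $\frac{r_2}{8}\log(1/\epsilon)-O(1)$, where $r_2$ measures incommensurability. Under an extra assumption on the loader they improved this to nearly $\frac{r_2}{4}\log(1/\epsilon)$, which is tight for qubits. They left open a tighter bound for general systems and constructions for unequal spacings.

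These results are sharp at best in the limit of small error for a fixed system. Here we solve the problem without taking that limit.

{\it At every error, the energy coherence and the entropic coherence needed to load a system are explicit functionals of its spectral form factor.}

Theorem 1 gives these two laws, together with a bound on the number of loader levels. Theorem 2 extends all three to any gate, losing at most a factor of two in the error. This settles the leading entropic cost of every gate, with no assumption on the loader. Theorem 3 shows that for macroscopic gates the energy law becomes exact again and takes a universal form. For $n$ Hawking quanta with generic frequencies, we find that the loader needs $\frac12 n\log_2 n+O(n)$ qubits, more than the radiation itself contains.

Several ingredients are borrowed. The interaction we use is the energy shift of Aharonov, Susskind and \AA berg \cite{AS,Aberg}. Exact optimizations of a similar kind are known for qubit measurements \cite{NP} and for learning a group element \cite{Bisio}. Ground-state problems appear in \cite{UD} and in number-phase uncertainty relations \cite{BKW}. The exponent $r/2$ matches the theory of programmable processors \cite{YRC}, where randomized classical programs were recently shown to be optimal at leading order \cite{HYM}. The squared fidelity in Theorem 2 is analogous to the bound of Barnum and Knill \cite{BK}.

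\section{The energy that carries the information}

Let $A$ have dimension $d$ and Hamiltonian $H_A$. Its content is to be moved by a given unitary $U$ into a computer $C$ with Hamiltonian $H_C$. {\it Loading} means $H_C=0$. An ordinary gate on $A$ is the case $H_C=H_A$.

Everything else that takes part is the loader $L$, in a state $\sigma$. It may have any dimension and any Hamiltonian $H_L$ with pure point spectrum. A {\it process} is an isometry $W:A\otimes L\to C\otimes L'$ that intertwines $H_A+H_L$ with $H_C+H_{L'}$. An energy conserving unitary acts in this way when the computer starts in an energy eigenstate. Conversely, our constructions are finite dimensional, so they can be completed to unitaries one energy eigenspace at a time.

Put $H'=U^\dagger H_CU$, and let the input state $\rho$ commute with $H_A$ and $H'$. For loading this allows any stationary state, and for a general gate it allows $\rho=\mathbf 1/d$. For an operator $O:A\to C$ define
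\begin{equation}
Q(O)=\Tr_A(\rho\,O^\dagger W):L\to L'~.
\end{equation}
The fidelity with which the process carries out $U$ on a purification of $\rho$ is
\begin{equation}
F=1-\epsilon=\Tr\big[\sigma\,Q(U)^\dagger Q(U)\big]~.
\end{equation}
(The small parameter of \cite{IY} is twice our $\epsilon$.) The Cauchy--Schwarz inequality and energy conservation give, respectively,
\begin{equation}
\|Q(O)\|\le\|O\|_\rho\equiv(\Tr\rho\,O^\dagger O)^{1/2}~,\qquad
Q(e^{-iH_Ct}Oe^{iH_At})\,e^{-iH_Lt}=e^{-iH_{L'}t}\,Q(O)~.
\label{cov}
\end{equation}

In \cite{IY} a qubit is assigned a single energy. A larger system needs a distribution. Let $|j\rangle$ be joint eigenvectors of $\rho$ and $H_A$, with eigenvalues $p_j$ and $E_j$, and let $H_C|k\rangle=E'_k|k\rangle$. Define
\begin{equation}
w(\omega)=\sum_{j,k:\,E_j-E_k'=\omega}p_j|U_{kj}|^2~,\qquad K(t)=\Big|\sum_\omega w(\omega)e^{i\omega t}\Big|^2~.
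\end{equation}
Thus $w$ is the distribution of the energy released by the transfer. For loading, $K(t)=|\Tr\rho\,e^{iH_At}|^2$ is the spectral form factor. We exclude the trivial case in which $w$ is a single point.

The differences of the values of $\omega$ generate a group $\Gamma\simeq\mathbb Z^r$. In integer coordinates on $\Gamma$, the form factor becomes a function on a torus,
$K(\theta)=\sum w(\omega)w(\omega')e^{i\theta\cdot(\omega-\omega')}$.
Long time averages equal normalized averages over this torus, and we write both as $\langle\cdot\rangle$. In particular,
\begin{equation}
\langle K^k\rangle=\Pr\big[\omega_1+\dots+\omega_k=\omega_1'+\dots+\omega_k'\big]
\label{moments}
\end{equation}
for independent samples from $w$.

We measure a loader in three ways, one for each condition in \cite{IY}.
\begin{itemize}
\item Its {\it energy coherence} $V(\sigma)=\Delta E_{\rm loader}^2$ is the infimum of the average energy variance over decompositions of $\sigma$ into pure states. This is a quarter of the quantum Fisher information \cite{roof}.
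\item Its {\it entropic coherence} $\cS(\sigma)$ is the relative entropy of $\sigma$ with respect to its time average $\bar\sigma$ \cite{GMS,EC}. It equals $S(\bar\sigma)-S(\sigma)$ in finite dimension.
\item Its {\it size} $D$ is the number of distinct energies that $\sigma$ populates.
\end{itemize}

\section{Loading a quantum computer}

Let $e_0(\lambda)$ be the bottom of the spectrum of $-\lambda\,d^2/dt^2-K(t)$ on the real line, and define
\begin{equation}
\Phi(V)=\min_{\lambda\ge0}\big[\lambda V-e_0(\lambda)\big]~,\qquad
I(F)=\sup_{\beta\ge0}\big[\beta F-\ln\langle e^{\beta K}\rangle\big]~.
\label{laws}
\end{equation}

\noindent{\bf Theorem 1.} {\it Suppose $[H_A,H']=0$. This holds for loading, and for every gate that maps an energy eigenbasis to an energy eigenbasis. Then:}
\begin{itemize}
\item[(i)] {\it For $V>0$, the supremum of the fidelity over processes with $V(\sigma)\le V$ is $\Phi(V)$.}
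\item[(ii)] {\it For $F<1$, the infimum of $\cS(\sigma)$ over processes with fidelity at least $F$ is $I(F)$.}
\item[(iii)] {\it Every process obeys $F^k\le D\,\langle K^k\rangle$ for all integers $k\ge1$.}
\end{itemize}

We first rewrite $\Phi$, then build the loaders, and then show that no process does better.

\medskip\noindent{\it A variational form.} Write $(w*a)(x)=\sum_\omega w(\omega)a(x-\omega)$. We claim that
\begin{equation}
\Phi(V)=\sup\Big\{\|w*a\|^2:\ a\in L^2(\mathbb R),\ \|a\|=1,\ \int x^2|a|^2dx\le V\Big\}~.
\label{var}
\end{equation}
Replacing $a$ by $|a|$ cannot lower the objective, so take $a=\sqrt q$. Then
\[
\|w*a\|^2=\sum w(\omega)w(\omega')\int\sqrt{q(x-\omega)q(x-\omega')}\,dx
\]
is concave in $q$. The right side of Eq.~(\ref{var}) is therefore concave, nondecreasing, and continuous for $V>0$. By concave duality it equals
\[
\min_{\lambda\ge0}\Big[\lambda V+\sup_a\Big(\|w*a\|^2-\lambda\int x^2|a|^2\Big)\Big]~.
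\]
Under the Fourier transform, $\|w*a\|^2=\int K|\hat a|^2$ and $\int x^2|a|^2=\int|\hat a'|^2$. The inner supremum is thus $-e_0(\lambda)$, which proves the claim.

\medskip\noindent{\it The loaders.} This construction works for every $U$. Let $L$ have one level $|\gamma\rangle$ of energy $\gamma$ for each point of a cube $\Lambda\subset\Gamma\simeq\mathbb Z^r$, and use the shift interaction
\begin{equation}
W|j\rangle|\gamma\rangle=\sum_kU_{kj}\,|k\rangle\,|\gamma+E_j-E_k'\rangle~.
\label{shift}
\end{equation}
At fixed total energy this map is a copy of $U$, so it is an isometry. It gives $Q(U)|\gamma\rangle=\sum_\omega w(\omega)|\gamma+\omega\rangle$.

For a positive definite function $R$ on $\Gamma$ with $R(0)=1$, take $\langle\gamma|\sigma|\gamma'\rangle=R(\gamma-\gamma')/|\Lambda|$. As the cube grows,
\begin{equation}
F=\sum_{\omega,\omega'}w(\omega)w(\omega')R(\omega'-\omega)\frac{|\Lambda\cap(\Lambda+\omega-\omega')|}{|\Lambda|}
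\ \longrightarrow\ \sum_{\omega,\omega'}w(\omega)w(\omega')R(\omega'-\omega)~.
\label{limit}
\end{equation}

For (i), take a real $a$ allowed in Eq.~(\ref{var}) and set $R(\gamma)=\int a(u+\gamma)a(u)\,du$. The limit in Eq.~(\ref{limit}) is $\|w*a\|^2$. The state $\sigma$ is the mixture of the unnormalized vectors $\sum_\gamma a(u+\gamma)|\gamma\rangle$ with measure $du/|\Lambda|$. Bounding the variance of each by its second moment about $-u$ gives
\begin{equation}
V(\sigma)\le\frac1{|\Lambda|}\sum_{\gamma\in\Lambda}\int(u+\gamma)^2a(u+\gamma)^2\,du\le V~.
\end{equation}

For (ii), set $m=e^{\beta K}/\langle e^{\beta K}\rangle$ and $R(\gamma)=\langle m\,e^{-i\theta\cdot\gamma}\rangle$. The limit in Eq.~(\ref{limit}) is $F_\beta=\langle mK\rangle$. Here $\bar\sigma$ is maximally mixed, and $T=|\Lambda|\sigma$ is multiplication by $m$ compressed to the Fourier modes in $\Lambda$. The eigenfunctions $v_i(\theta)$ of $T$ have eigenvalues $\langle m|v_i|^2\rangle$ and obey $\sum_i|v_i|^2=|\Lambda|$. Jensen's inequality for each eigenvalue gives
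\begin{equation}
\cS(\sigma)=\frac{\Tr T\ln T}{|\Lambda|}\le\langle m\ln m\rangle=\beta F_\beta-\ln\langle e^{\beta K}\rangle=I(F_\beta)~.
\end{equation}
As $\beta$ grows, $F_\beta$ increases continuously from $\langle K\rangle$ to $1$. Approaching a given $F$ from above proves achievability in this range. For $F\le\langle K\rangle$, the choice $\beta=0$ has fidelity $\langle K\rangle$ and costs nothing.

\medskip\noindent{\it No process does better.} Call $\{Z_\omega\}$ a {\it shift family} if each $Z_\omega:L\to L'$ is a contraction with $e^{iH_{L'}t}Z_\omega e^{-iH_Lt}=e^{i\omega t}Z_\omega$. Given such a family, put
\begin{equation}
M=\Big(\sum_\omega w(\omega)Z_\omega\Big)^\dagger\Big(\sum_\omega w(\omega)Z_\omega\Big)~.
\label{M}
\end{equation}
When $[H_A,H']=0$, choose the $|j\rangle$ to diagonalize $H'$ as well. Then $Q(U)=\sum_jp_j\langle j|U^\dagger W|j\rangle$, and each $\langle j|U^\dagger W|j\rangle$ is a contraction that raises the energy by $\langle j|H_A-H'|j\rangle$. Averaging those with equal shifts gives a shift family with $F=\Tr\sigma M$. This is the only property of the process that we use below.

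The key step for (ii) and (iii) is that every stationary state $\tau$ of $L$ obeys
\begin{equation}
\Tr\tau M^k\le\langle K^k\rangle~.
\label{key}
\end{equation}
To see this, expand $M^k$ as an average of products $Z_{\omega_1'}^\dagger Z_{\omega_1}\cdots Z_{\omega_k'}^\dagger Z_{\omega_k}$. Such a product shifts the energy by $\sum_i(\omega_i-\omega_i')$. Its expectation in $\tau$ vanishes unless that shift is zero, and it never exceeds one in modulus. Eq.~(\ref{moments}) then gives Eq.~(\ref{key}).

Summing the exponential series yields $\Tr\bar\sigma e^{\beta M}\le\langle e^{\beta K}\rangle$ for $\beta\ge0$. Now measure $M$ in $\sigma$ and in $\bar\sigma$. Monotonicity of relative entropy and the classical Gibbs variational inequality give
\begin{equation}
\cS(\sigma)\ge\beta\Tr\sigma M-\ln\Tr\bar\sigma e^{\beta M}\ge\beta F-\ln\langle e^{\beta K}\rangle~.
\end{equation}
This proves (ii).

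For (iii), some eigenvector $\xi$ in the support of $\sigma$ has $\langle\xi|M|\xi\rangle\ge F$. It has at most $D$ nonzero energy components. Let $\tau$ be the maximally mixed state on their span. Then $\tau$ is stationary and $|\xi\rangle\langle\xi|\le D\tau$, so
\[
F^k\le\langle\xi|M^k|\xi\rangle\le D\Tr\tau M^k\le D\langle K^k\rangle~.
\]

For (i) we average over a Gaussian window in time. Fix $\delta>0$ and let $\varphi(t)=(2\delta^2/\pi)^{1/4}e^{-\delta^2t^2}$, so that $\hat\varphi^2$ is the normal density of variance $\delta^2$. For a pure loader $\xi$, put $b(y)=\|\hat\varphi(y-H_L)\xi\|$. Then $b^2$ is a probability density of variance ${\rm Var}_\xi(H_L)+\delta^2$, and Cauchy--Schwarz gives $\|b'\|\le\|\hat\varphi'\|=1/(2\delta)$.

Let $X_j$ be any contractions, and let $\pi$ be a distribution with weights $\pi_j$ at real points $g_j$. Plancherel's theorem and the triangle inequality give
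\begin{equation}
\int\varphi(t)^2\Big\|\sum_j\pi_je^{-ig_jt}X_je^{-iH_Lt}\xi\Big\|^2dt
=\int\Big\|\sum_j\pi_jX_j\,\hat\varphi(y-g_j-H_L)\xi\Big\|^2dy\le\|\pi*b\|^2~.
\label{window}
\end{equation}
For a shift family with $\pi=w$, the squared norm on the left equals $\langle\xi|M|\xi\rangle$ at every $t$. After centering $b$, we obtain $\langle\xi|M|\xi\rangle\le\Phi({\rm Var}_\xi(H_L)+\delta^2)$. Average this over a decomposition of $\sigma$, use the concavity of $\Phi$, and let $\delta\to0$. The result is $F\le\Phi(V)$, which completes the proof. \hfill$\square$

\medskip\noindent{\it Worst-case inputs.} For loading, the best worst-case fidelity is $\min_w\Phi(V)$, where $w$ runs over distributions on the spectrum of $H_A$. The upper bound is Theorem 1. For the lower bound, let $\Gamma$ contain all level differences. The interaction (\ref{shift}) then only dephases the input, so its fidelity depends only on the energy distribution $w$ of that input. The limit $\|w*\sqrt q\|^2$ is reached uniformly in $w$. It is concave in $q$, and it is convex and continuous in $w$ on a compact simplex. The minimax theorem \cite{Fan} therefore allows us to exchange $\sup_q$ and $\min_w$.

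\medskip\noindent{\it A closed form.} Let $w$ have standard deviation $s$ and range $\Delta$. The least energy coherence for error $\epsilon$ obeys
\begin{equation}
\frac{s}{2\sqrt\epsilon}\Big(1-\frac{\Delta^2\epsilon}{2s^2}\Big)\le\Delta E_{\rm loader}\le\frac{s}{2\sqrt\epsilon}~.
\label{closed}
\end{equation}
The upper bound follows from a Gaussian $a$ and $K\ge1-s^2t^2$. For the lower bound, let $\Omega=\omega-\omega'$ for two independent samples, and put $h(t)=\mathbb E[\Omega\sin\Omega t]/(2s^2)$. Cauchy--Schwarz and $\sin^2x\le2(1-\cos x)$ give $h^2\le(1-K)/s^2$. Also $h'\ge1-\Delta^2(1-K)/(2s^2)$. Insert both into
\begin{equation}
\int h'|\hat a|^2=-2\,{\rm Re}\int h\,\hat a^*\hat a'\le2\,\|h\hat a\|\sqrt V
\label{parts}
\end{equation}
and use $\int(1-K)|\hat a|^2\le\epsilon$.

In summary, the qubit of \cite{IY} needs $\Delta E_{\rm loader}$ between $(1-2\epsilon)E_{\rm qubit}/(4\sqrt\epsilon)$ and $E_{\rm qubit}/(4\sqrt\epsilon)$. The correction to the leading term vanishes with the error, and Eq.~(\ref{laws}) gives the exact value for any spectrum.

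\section{Arbitrary gates}

When $H_A$ and $H'$ do not commute, the energy components of $Q(U)$, once divided by their weights, need not be contractions. They can be replaced by contractions at a price that does not depend on the gate or its dimension.

\medskip\noindent{\bf Theorem 2.} {\it Let $U$ be any gate and $\rho=\mathbf 1/d$. For every process with loader $\sigma$ and fidelity $F$, there is a shift family with $\Tr\sigma M\ge F^2$. Hence the optimal fidelity and the optimal entropic coherence obey}
\begin{equation}
\Phi(V)\le F_{\rm opt}(V)\le\sqrt{\Phi(V)}~,\qquad I(F^2)\le\cS_{\rm opt}(F)\le I(F)~,
\label{sandwich}
\end{equation}
{\it and every process obeys $F^{2k}\le D\langle K^k\rangle$.}

\medskip\noindent{\it Proof.} Assume $F>0$. Write $U=\sum_\omega U_\omega$, where $U_\omega$ collects the matrix elements with $E_j-E_k'=\omega$. These operators are orthogonal in the trace inner product, with $\|U_\omega\|_\rho^2=w(\omega)$. Put $Y_\omega=Q(U_\omega)/w(\omega)$. Then $Q(U)=\sum_\omega w(\omega)Y_\omega$, and by Eq.~(\ref{cov}) each $Y_\omega$ raises the energy by $\omega$.

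Let $\xi$ purify $\sigma$, and define $\alpha=\sqrt F$ and the unit vector $\zeta=Q(U)\xi/\alpha$. Apply $W$ to $\xi$ and one half of a maximally entangled state. The vector $Q(U_\omega)\xi/\sqrt{w(\omega)}$ is the component of the result along the normalized Choi vector of $U_\omega$. These Choi vectors are orthonormal, so Bessel's inequality applies. The same argument applies to the contraction $W^\dagger$ and the operators $U_\omega^\dagger$. Thus
\begin{equation}
\sum_\omega w(\omega)\|Y_\omega\xi\|^2\le1~,\qquad\sum_\omega w(\omega)\|Y_\omega^\dagger\zeta\|^2\le1~.
\label{bessel}
\end{equation}

Now define
\begin{equation}
Z_\omega=2\alpha Y_\omega\big(1+\alpha^2Y_\omega^\dagger Y_\omega\big)^{-1}~.
\end{equation}
This is a shift family, because $Y_\omega^\dagger Y_\omega$ conserves energy and the function $\chi(y)=2y/(1+y^2)$ obeys $|\chi|\le1$. For all real $y$,
\begin{equation}
\chi(y)-(2y-y^2)=\frac{y^2(1-y)^2}{1+y^2}\ge0~.
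\end{equation}
Apply this inequality to the Hermitian operator
$\alpha\left(\begin{smallmatrix}0&Y_\omega^\dagger\\Y_\omega&0\end{smallmatrix}\right)$,
which $\chi$ maps to
$\left(\begin{smallmatrix}0&Z_\omega^\dagger\\Z_\omega&0\end{smallmatrix}\right)$.
Its expectation in the vector $(\xi\oplus\zeta)/\sqrt2$ reads
\begin{equation}
{\rm Re}\langle\zeta|Z_\omega\xi\rangle\ge2\alpha\,{\rm Re}\langle\zeta|Y_\omega\xi\rangle-\frac{\alpha^2}2\big(\|Y_\omega\xi\|^2+\|Y_\omega^\dagger\zeta\|^2\big)~.
\end{equation}
Averaging over $w$ and using Eq.~(\ref{bessel}), we find $\|\sum w(\omega)Z_\omega\xi\|\ge2\alpha^2-\alpha^2=F$. So $\Tr\sigma M\ge F^2$.

The converse bounds of the previous section now hold with $F^2$ in place of $F$, and the loaders built there work for every gate. \hfill$\square$

\medskip
Since $1-F^2\le2\epsilon$, the cost of any gate is the cost of loading the distribution $w$, up to a factor of two in the error.

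For a fixed gate we can now take $\epsilon\to0$. Let $\Sigma$ be the covariance matrix of $w$ in integer coordinates. Because the differences generate $\Gamma$, the matrix $\Sigma$ is positive definite and $K(\theta)=1$ only at $\theta=0$. Near that point $K=1-\theta^T\Sigma\theta+O(|\theta|^4)$, so Laplace's method gives
\[
\langle e^{\beta K}\rangle=(1+o(1))\,e^\beta(4\pi\beta)^{-r/2}(\det\Sigma)^{-1/2}~.
\]
Optimizing at $\beta=r/(2\epsilon)$ and using Eq.~(\ref{sandwich}), we obtain
\begin{equation}
\frac r2\ln\frac{\pi r}{e\epsilon}-o(1)\ \le\ \cS_{\rm opt}-\frac12\ln\det\Sigma\ \le\ \frac r2\ln\frac{2\pi r}{e\epsilon}+o(1)~.
\label{entropic}
\end{equation}
The two sides differ by $r/2$ bits, and the right side is exact under the assumption of Theorem 1.

The least size is $D=\Theta(\epsilon^{-r/2})$. For the lower bound, take $k=\lceil1/\epsilon\rceil$ in Theorem 2 and use $\langle K^k\rangle=O(k^{-r/2})$. For the upper bound, use Eq.~(\ref{shift}) with a product of $r$ sine states \cite{BDM},
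\begin{equation}
|\xi_N\rangle\propto\sum_{x=1}^N\sin\frac{\pi x}{N+1}\,|x\rangle~.
\label{sine}
\end{equation}
Each has overlap $\cos\frac\pi{N+1}$ with its unit shift, so the error is $O(N^{-2})$.

The worst-case infidelity lies between $\epsilon$ and $d\epsilon$ \cite{UD}. Both $\cS_{\rm opt}=\frac r2\ln(1/\epsilon)+O(1)$ and $D=\Theta(\epsilon^{-r/2})$ therefore hold for that error too. This supplies the matching upper and lower bounds asked for in \cite{EC}.

For large systems the factor of two disappears from the energy law. Let $f(v)$ be the function $\Phi$ for the Gaussian well $K(t)=e^{-t^2}$, so that $w$ in Eq.~(\ref{var}) is the standard normal density $g$.

\medskip\noindent{\bf Theorem 3.} {\it Consider a sequence of gates. Let $G_n=H_A-H'$ have variance $s_n^2$ in the state $\rho$, and put $\kappa_n=\|[H_A,H']\|_\rho$. Suppose that the standardized distribution of $G_n$ converges to $g$, and that $\kappa_n/s_n^2\to0$. Then for every $v>0$,}
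\begin{equation}
F_{\rm opt}(v s_n^2)\longrightarrow f(v)~.
\end{equation}

The assumptions hold for any product of $n$ gates with product input, uniformly bounded Hamiltonians, and $s_n^2$ of order $n$. The central limit theorem gives the first. The individual commutators have zero mean, so $\kappa_n=O(\sqrt n)$, which gives the second.

\medskip\noindent{\it Proof.} Shift and rescale energies so that the distribution $\pi_n$ of $G_n$ has mean zero and variance one. Then $\kappa_n\to0$. The operator $X(t)=e^{-iH't}e^{iH_At}$ obeys
\[
\dot X-iG_nX=i\big(e^{-iH't}H_Ae^{iH't}-H_A\big)X~.
\]
All the unitaries here commute with $\rho$, so the right side has norm $\|\cdot\|_\rho$ at most $\kappa_n|t|$. Duhamel's formula gives
\begin{equation}
\|X(t)-e^{iG_nt}\|_\rho\le\kappa_nt^2/2~.
\label{trotter}
\end{equation}
The characteristic function of $w$ is $\Tr\rho X(t)$, so $K(t)\to e^{-t^2}$ pointwise. For each fixed $a$, dominated convergence gives $\|w*a\|\to\|g*a\|$. Our loaders then show that $\liminf F_{\rm opt}\ge f(v)$.

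For the converse, let $\xi$ be a pure loader. By Eqs.~(\ref{cov}) and (\ref{trotter}), for every $t$,
\begin{equation}
\|Q(U)\xi\|=\|Q(UX(t))e^{-iH_Lt}\xi\|\le\|Q(Ue^{iG_nt})e^{-iH_Lt}\xi\|+\kappa_nt^2/2~.
\end{equation}
In a joint eigenbasis of $\rho$ and $G_n$, we have $Q(Ue^{iG_nt})=\sum_jp_je^{-ig_jt}\langle j|U^\dagger W|j\rangle$. This has the form required in Eq.~(\ref{window}). Taking the $L^2$ norm with weight $\varphi^2$ gives
\begin{equation}
\|Q(U)\xi\|\le\|\pi_n*b\|+\frac{\sqrt3\,\kappa_n}{8\delta^2}\le\|g*b\|+\eta_n~,\qquad
\eta_n=\frac{W_1(\pi_n,g)}{2\delta}+\frac{\sqrt3\,\kappa_n}{8\delta^2}~.
\end{equation}
Here $W_1$ is the Wasserstein distance, and we used $\|b(\cdot-x)-b(\cdot-y)\|\le|x-y|/(2\delta)$. Weak convergence with bounded variance implies $W_1\to0$, so $\eta_n\to0$ independently of the process.

Finally, $\|g*b\|^2\le f({\rm Var}_\xi(H_L)+\delta^2)$. Averaging over a decomposition of $\sigma$ gives $F\le f(v+\delta^2)+2\eta_n+\eta_n^2$. Let $n\to\infty$ and then $\delta\to0$. \hfill$\square$

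\medskip
Both ends of this curve are explicit. With $\epsilon=1-f(v)$,
\begin{equation}
\frac{1-2\epsilon}{2\sqrt\epsilon}\le\sqrt v\le\frac1{2\sqrt\epsilon}~,\qquad f(v)\le\sqrt{\pi v}~.
\label{ends}
\end{equation}
The first pair follows as in Eq.~(\ref{closed}), now with $h=te^{-t^2/2}$, which obeys $h^2\le1-K$ and $h'\ge1-2(1-K)$. The last bound follows from $\|\hat a\|_\infty^2\le\|\hat a\|\|\hat a'\|\le\sqrt v$. It is asymptotically attained as $v\to0$ by $\hat a\propto e^{-\sqrt v|t|}$.

\section{Hawking radiation}

We use the model of \cite{IY}. In Planck units, a black hole of mass $M_{\rm BH}$ is maximally entangled with $n\sim M_{\rm BH}^2$ radiation qubits, whose gaps $E_i$ are of order $1/M_{\rm BH}$. Then $s^2=\sum_iE_i^2/4$ is of order one, and Theorem 3 applies.

For a large black hole, the best fidelity for loading all of the radiation is therefore $f(\Delta E_{\rm loader}^2/s^2)$. By Eq.~(\ref{ends}), it is at most $\sqrt\pi\,\Delta E_{\rm loader}/s$. A loader with coherence far below the Planck scale thus has fidelity close to zero, however it is designed. Coherence $s/(2\sqrt\epsilon)$ is enough for error $\epsilon$.

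Theorem 1 reveals a second obstacle, which the energy scale does not show. Suppose the gaps are rationally independent. Then $K(\theta)=\prod_i\cos^2(\theta_i/2)$, and
\begin{equation}
\langle K^k\rangle=\Big[4^{-k}\tbinom{2k}k\Big]^n\le(\pi k)^{-n/2}~.
\end{equation}
Fix $0<F<1$ and put $\ell=\ln(1/F)$. Part (iii) with $k=\lceil n/2\ell\rceil$ bounds $D$ from below. Using one sine state per qubit gives $D=N^n$ and fidelity $\cos^{2n}\frac\pi{2N+2}$, which bounds it from above. The least size thus obeys
\begin{equation}
\frac n2\ln\frac{\pi n}{2e\ell}-\ell\ \le\ \ln D\ \le\ \frac n2\ln\frac{\pi^2n}{4\ell}+o(n)~.
\label{size}
\end{equation}
Even a fidelity of one percent needs $\frac12n\log_2n+O(n)$ loader qubits. This exceeds the entropy of the black hole by a logarithmic factor.

If all $d=2^n$ levels have rationally independent differences, as for a generic interacting Hamiltonian, the cost is much higher. Two sums in Eq.~(\ref{moments}) then agree only if one is a rearrangement of the other, so $\langle K^k\rangle\le k!/d^k\le(k/d)^k$. Choosing $k=\lfloor Fd/e\rfloor$ gives $\ln D\ge\lfloor Fd/e\rfloor$. A product of $d-1$ sine states reaches $F\ge\cos^2\frac\pi{N+1}$. At fixed fidelity, the loader therefore needs $\Theta(2^n)$ qubits.

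These bounds concern loading the whole radiation. Contrary to the suggestion in \cite{IY}, they need not apply to distilling the partner of one late quantum. Suppose that the joint state of that quantum and the radiation is stationary, and that some decoder extracts the partner with error $\epsilon_0$. Give the output qubit the gap that makes the target Bell state an energy eigenstate. The standard time average of the decoder has the same fidelity and is covariant, so it can be carried out without coherence \cite{KW}.

Loading its single output qubit with error $\epsilon_1$ then costs at most $E_{\rm qubit}/(4\sqrt{\epsilon_1})$. By the triangle inequality for the purified distance, the total error obeys $\sqrt\epsilon\le\sqrt{\epsilon_0}+\sqrt{\epsilon_1}$. For such states, coherence at the Hawking temperature scale suffices.

\section{Discussion}

The conditions proposed in \cite{IY} probe different features of one function. The energy uncertainty depends on how well a wave packet can be bound in the wells of $-K$. The entropic coherence and the size depend on how rarely $K$ returns close to one. In fact, $I(F)$ is the classical rate-distortion function of a uniform point on the torus with distortion $1-K$ \cite{Berger}. By Theorem 1, no quantum loader beats this classical value, at any error.

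Some questions remain open. For noncommuting gates we have not fixed the constant within the $r/2$ bits allowed by Eq.~(\ref{entropic}). The term of order $n$ in Eq.~(\ref{size}) is also undetermined, and we have not treated non-Abelian charges.

The size bounds rely on exact conservation of an additive energy, which resolves arbitrarily small frequency differences. A device that stores some interaction energy lies outside this model. How much it can save is the natural next question before Eq.~(\ref{size}) is applied to a real black hole.

\end{document}
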